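\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\title[Projection constants of Lorentz sequence spaces]{A short proof of the asymptotics of projection constants of Lorentz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez (arXiv:2611.36729) found the exact asymptotics of the absolute projection constant of $\ell_{2,s}^n$ for fixed $1\le s<2$ and, by a separate argument, its order uniformly in $n$ and $1\le s\le2$. We give one short proof of both theorems, over the real and the complex field. It rests on a two-sided estimate for averages over signed permutations, which is applied to two explicit vectors. The comparison constants in the uniform estimate improve from $1/40$ and $84$ to $1/16$ and $20$.
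\end{abstract}
\maketitle

\section{Introduction}
The absolute projection constant $\lambda(X)$ of a finite-dimensional normed space $X$ over $\K\in\{\R,\C\}$ is the least $C$ such that, in every Banach space containing $X$ isometrically, $X$ is the range of a projection of norm at most $C$. Kadets and Snobar \cite{KSN} showed that
\begin{equation}\label{eq:KSN}
 \lambda(X)\le\sqrt{\dim X}.
\end{equation}
This note concerns the Lorentz spaces $\ell_{2,s}^n(\K)$, $1\le s\le2$, that is, $\K^n$ with the norm
\[
 \norm{x}_{2,s}=\Big(\sum_{i=1}^n i^{s/2-1}(x_i^*)^s\Big)^{1/s}.
\]
Here $x_1^*\ge\dots\ge x_n^*$ are the moduli of the coordinates of $x$.

Kwapie\'n and Sch\"utt \cite[Theorem~3.2]{KS} proved that $\lambda(\ell_{2,1}^n)$ has order $\sqrt{n/\log\log n}$. Defant, Galicer, Mansilla, Masty\l o and Muro \cite{DGMMM} asked what happens for $1<s<2$. N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS} answered the question with the two theorems below. To state them, write
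\[
 \beta=\frac2s-1\in[0,1],\qquad h(n)=\log(e+\log n),\qquad
 \gamma_\R=\sqrt{\frac2\pi},\qquad \gamma_\C=\frac{\sqrt\pi}2 .
\]

\begin{theorem}\label{thm:exact}
Fix $1\le s<2$ and $\K\in\{\R,\C\}$. Then
\[
 \lim_{n\to\infty}\lambda(\ell_{2,s}^n(\K))\sqrt{\frac{\log\log n}{n}}
 =\frac{\gamma_\K}{\sqrt\beta}=\gamma_\K\sqrt{\frac{s}{2-s}} .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
For all $n\ge1$, $1\le s\le2$ and $\K\in\{\R,\C\}$,
\[
 \frac1{16}\sqrt{\frac{n}{1+\beta h(n)}}\le\lambda(\ell_{2,s}^n(\K))\le20\sqrt{\frac{n}{1+\beta h(n)}} .
\]
\end{theorem}

The constants obtained in \cite{NPS} are $1/40$ and $84$. Defant, Galicer and Masty\l o \cite{DGM} have since recovered the order estimate over $\C$, as the linear case of their results on spaces of polynomials. We know of no second proof of Theorem~\ref{thm:exact}.

In \cite{NPS}, Theorem~\ref{thm:exact} is proved with several auxiliary scales depending on $n$, a partition of the index pairs into three regions, and a Hardy-type estimate for the dual norm. Theorem~\ref{thm:main} is then proved afresh by a dyadic decomposition. Two observations let us dispense with all of this.

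First, if the products $x_iy_j$ are capped at the level $\norm{x}_2/\sqrt n$, the average of $|\langle x,y\rangle|$ over signed permutations is given by an explicit square sum, with the right constant and an additive error (Proposition~\ref{prop:key}). This estimate is two-sided and holds in every dimension, so it serves for both bounds in both theorems. Second, the averages are convex in $y$. They can therefore be maximized over a simple norming set (Lemma~\ref{lem:norming}), where H\"older's inequality loses nothing.

Much of the framework is borrowed. The reduction to permutation averages, and the separation of large and small entries of a matrix, go back to \cite{KS}. The vectors $p$ and $q$ of Section~\ref{sec:exact} are those of \cite{NPS} with the shift parameter set equal to $1$; for $s=1$, $p$ is essentially the vector of \cite{KS}. Also from \cite{NPS} are the second-moment computation for permutation sums (see also \cite{Hoe}) and the use of the constant functional to control the first coordinates. Lemma~\ref{lem:gauss} is a weak form of a theorem of K\"onig, Sch\"utt and Tomczak-Jaegermann \cite[Theorem~2]{KST}; we prove it with the integral formula used by Haagerup \cite{Haa}. The only results we quote are \eqref{eq:KSN}, the Garling--Gordon identity \eqref{eq:GG} and Khintchine's inequality.

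\section{Preliminaries}
From now on $X=\ell_{2,s}^n(\K)$, $\norm{\cdot}=\norm{\cdot}_{2,s}$ and $\gamma=\gamma_\K$, so that $0.79<\gamma<0.9$. We write $\norm{\cdot}_*$ for the dual norm under the pairing $\langle x,y\rangle=\sum_ix_iy_i$, and $B_{X^*}$ for its unit ball. If $t\in[2,\infty]$ is the exponent conjugate to $s$, then
\[
 \frac1s=\frac{1+\beta}2,\qquad \frac1t=\frac{1-\beta}2,\qquad
 \norm{x}=\big\|(j^{-\beta/2}x_j^*)_j\big\|_s .
\]
Let $G$ be the group of isometries of $X$ that permute the coordinates and multiply them by scalars of modulus one.

The $1$-summing norm $\pi_1(X)$ of the identity is the best constant in
\begin{equation}\label{eq:pi}
 \sum_k\norm{x^{(k)}}\le\pi_1(X)\sup_{y\in B_{X^*}}\sum_k|\langle x^{(k)},y\rangle|,
\end{equation}
where $(x^{(k)})$ is any finite family in $X$. Garling and Gordon \cite{GG} proved that
\begin{equation}\label{eq:GG}
 \lambda(X)\,\pi_1(X)=n
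\end{equation}
for every $n$-dimensional space on which only the scalar operators commute with all isometries; see \cite[Section~4]{DM} for a treatment of both fields. This applies here, because an operator commuting with $G$ is diagonal with equal entries.

Put
\[
 L(r)=1+\log r,\qquad D=1+\log L(n),\qquad D_0=\sum_{i=1}^n\frac1{iL(i)} .
\]
On $[1,n]$, the functions $1/(rL(r))$ and $1/(rL(n/r))$ are non-increasing, are at most $1$, and have integral $D-1$. Hence
\begin{equation}\label{eq:D}
 \max\{1,D-1\}\le D_0\le D,\qquad \sum_{j=1}^n\frac1{jL(n/j)}\le D .
\end{equation}
H\"older's inequality with $1/s=\beta/2+1/2$ now gives
\begin{equation}\label{eq:N}
 \norm{x}\le D^{\beta/2}N(x),\qquad\text{where}\quad
 N(x)=\Big(\sum_{i=1}^nL(i)^\beta(x_i^*)^2\Big)^{1/2}.
\end{equation}
By the rearrangement inequality, $\norm{(j^{-\beta/2}x_j)_j}_s\le\norm{x}$, and so
\begin{equation}\label{eq:dual}
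 \big\|(j^{-\beta/2}b_j)_j\big\|_*\le\norm{b}_t\qquad(b\in\K^n).
\end{equation}
In particular, $\one=(1,\dots,1)$ satisfies $\norm{\one}_*\le n^{\beta/2+1/t}=\sqrt n$.

\begin{lemma}\label{lem:norming}
Let $W=\{(j^{-\beta/2}b_j)_j:\ b_1\ge\dots\ge b_n\ge0,\ \norm{b}_t\le1\}$. Then $B_{X^*}$ is the closed convex hull of $GW$, and every $y\in W$ satisfies
\begin{equation}\label{eq:W}
 y_j\le j^{-1/2}\quad(1\le j\le n),\qquad \sum_{j=1}^ny_j^2\,L(n/j)^{-\beta}\le D^\beta .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:dual}, $GW\subset B_{X^*}$. Given $x\ne0$, the vector $a=(j^{-\beta/2}x_j^*)_j$ is non-increasing. Its $\ell_s$ norm is attained at the non-increasing unit vector $b\in\ell_t^n$ with $b_j=(a_j/\norm{a}_s)^{s-1}$, where $b=\one$ if $s=1$. So $\langle x,y\rangle=\norm{x}$ for some $y\in GW$, and the first assertion follows from the separation theorem.

If $y=(j^{-\beta/2}b_j)_j\in W$, monotonicity gives $b_j\le j^{-1/t}$, that is, $y_j\le j^{-1/2}$. The sum in \eqref{eq:W} equals $\sum_j(jL(n/j))^{-\beta}b_j^2$. Since $\beta+2/t=1$, it is at most $D^\beta$ by H\"older's inequality and \eqref{eq:D}.
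\end{proof}

\section{Averages over permutations}
Let $\omega_1,\dots,\omega_n$ be uniform on $\{z\in\K:|z|=1\}$ and let $\sigma$ be a uniform permutation of $\{1,\dots,n\}$, all independent. Define $g\in G$ by $(gx)_{\sigma(i)}=\omega_ix_i$, and put
\[
 A(x,y)=\E|\langle gx,y\rangle|=\E\Big|\sum_{i=1}^n\omega_ix_iy_{\sigma(i)}\Big| .
\]
In each variable $A$ is a $G$-invariant seminorm. In particular, it is non-decreasing in each $|x_i|$. Khintchine's inequality, with the constant given by the fourth moment, reads
\begin{equation}\label{eq:Kh}
 \norm{x}_2\le\sqrt3\,\E\Big|\sum_i\omega_ix_i\Big|=\sqrt3\,A(x,\one).
\end{equation}

The averages bound $\pi_1(X)$ from both sides. By uniform approximation, \eqref{eq:pi} remains true when finite sums are replaced by expectations of bounded random vectors. Applying it to $gx$ and using Lemma~\ref{lem:norming}, we get
\begin{equation}\label{eq:P1}
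 \norm{x}\le\pi_1(X)\sup_{y\in B_{X^*}}A(x,y)=\pi_1(X)\sup_{y\in W}A(x,y).
\end{equation}
In the other direction, the functional $x\mapsto\langle gx,y\rangle$ has norm $\norm{y}_*$. Summing over a finite family and taking expectations therefore shows that
\begin{equation}\label{eq:P2}
 \text{if }\ \norm{x}\le A(x,y)+A(x,y')\ \text{ for all }x,\quad\text{then }\ \pi_1(X)\le\norm{y}_*+\norm{y'}_* .
\end{equation}

\begin{lemma}\label{lem:gauss}
If $\tau>0$ and $a_1,\dots,a_n\in[0,\tau]$, then $\big|\,\E|\sum_i\omega_ia_i|-\gamma\norm{a}_2\big|\le\frac{11}5\tau$.
\end{lemma}
\begin{proof}
Let $S$ be a random variable in $\K$ whose law is invariant under multiplication by scalars of modulus one. Then $\E|\re S|=\E|\re\omega_1|\,\E|S|$. Since $|u|=\frac2\pi\int_0^\infty(1-\cos ru)r^{-2}\,dr$ for real $u$, we have
\[
 \E|S|=c\int_0^\infty\big(1-\E\cos(r\re S)\big)\frac{dr}{r^2},
\]
with $c=2/\pi$ over $\R$ and $c=1$ over $\C$. We apply this to $\sum_i\omega_ia_i$ and to the standard Gaussian in $\K$ scaled to have second moment $\norm{a}_2^2$, whose mean modulus is $\gamma\norm{a}_2$. Put $\kappa=\E(\re\omega_1)^2\in\{1,\frac12\}$ and
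\[
 \varphi_i=\E\cos(ra_i\re\omega_1),\qquad w_i=\kappa r^2a_i^2/2,\qquad v=\sum_iw_i .
\]
The quantity to be estimated is then at most $\int_0^\infty|e^{-v}-\prod_i\varphi_i|\,r^{-2}\,dr$.

The range $r>1/\tau$ contributes at most $2\tau$. For $r\le1/\tau$ we have $w_i\le r^2\tau^2/2\le1/2$. As $\E(\re\omega_1)^4\le\frac32\kappa^2$, Taylor's formula gives
\[
 1-w_i\le\varphi_i\le1-w_i+w_i^2/4\le e^{-w_i}.
\]
Thus $1-w_i^2\le e^{w_i}\varphi_i\le1$, and
\[
 0\le e^{-v}-\prod_i\varphi_i\le e^{-v}\sum_iw_i^2\le ve^{-v}\,\frac{r^2\tau^2}2\le\frac{r^2\tau^2}{2e}.
\]
So this range contributes at most $\tau/(2e)<\tau/5$.
\end{proof}

The main estimate compares $A$ with the capped square sum
\[
 \Phi(x,y)=\Big(\sum_{i,j=1}^n\min\big\{|x_iy_j|^2,\ \norm{x}_2^2/n\big\}\Big)^{1/2}.
\]

\begin{proposition}\label{prop:key}
If $x,y\in\K^n$ and $|y_j|\le j^{-1/2}$ for all $j$, then
\[
 \big|\sqrt n\,A(x,y)-\gamma\,\Phi(x,y)\big|\le5\norm{x}_2 .
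\]
\end{proposition}
\begin{proof}
We may assume that $x$ and $y$ are nonnegative and nonzero. Put
\[
 \tau=\frac{\norm{x}_2}{\sqrt n},\qquad c_{ij}=\min\{x_iy_j,\tau\},\qquad
 Z=\sum_ic_{i\sigma(i)}^2,\qquad M=\E Z=\frac{\Phi(x,y)^2}n .
\]
We pass from $A(x,y)$ to $\gamma\sqrt M$ in three steps.

First, replacing $x_iy_j$ by $c_{ij}$ changes $A(x,y)$ by at most
\[
 \frac1n\sum_{i,j}(x_iy_j-\tau)_+\le\frac1n\sum_i\int_0^\infty(x_ir^{-1/2}-\tau)_+\,dr
 =\frac1n\sum_i\frac{x_i^2}\tau=\tau .
\]

Second, Lemma~\ref{lem:gauss}, applied for each $\sigma$, shows that $\E|\sum_i\omega_ic_{i\sigma(i)}|$ is within $\frac{11}5\tau$ of $\gamma\,\E\sqrt Z$.

Third, $Z$ is concentrated. It is constant if $n=1$. If $n\ge2$, then $M\le n\tau^2\le2(n-1)\tau^2$, so
\[
 \E Z^2=\frac1n\sum_{i,j}c_{ij}^4+\frac1{n(n-1)}\sum_{i\ne i',\,j\ne j'}c_{ij}^2c_{i'j'}^2
 \le\tau^2M+\frac{n}{n-1}M^2\le M^2+3\tau^2M .
\]
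Hence $\E|\sqrt Z-\sqrt M|\le\E|Z-M|/\sqrt M\le\sqrt3\,\tau$.

Altogether, $|A(x,y)-\gamma\sqrt M|\le(1+\frac{11}5+\sqrt3)\tau\le5\tau$. Multiply by $\sqrt n$.
\end{proof}

\section{The asymptotic constant}\label{sec:exact}
In this section $1\le s<2$, so $0<\beta\le1$. The bounds \eqref{eq:upper} and \eqref{eq:lower} below hold for every $n\ge1$, and they will also give Theorem~\ref{thm:main}.

\subsection*{An upper estimate for the permutation averages}
Let $p_i=i^{-1/2}L(i)^{-1/s}$ for $1\le i\le n$. Since $D_0\le D$,
\begin{equation}\label{eq:pnorm}
 \norm{p}=D_0^{1/s}\ge\frac{D_0}{D}\,D^{(1+\beta)/2}.
\end{equation}
For every integer $m\ge1$,
\[
 \sum_{i>m}p_i^2\le\int_m^\infty\frac{dr}{rL(r)^{1+\beta}}=\frac{L(m)^{-\beta}}\beta .
\]
Taking $m=1$ shows that $\beta\norm{p}_2^2\le2$.

Fix $y\in W$ and $0<\theta<1$, and put $m_j=\lceil(n/j)^\theta\rceil$. Then
\[
 \sum_{j=1}^nm_j\le2n^\theta\sum_{j=1}^nj^{-\theta}\le\frac{2n}{1-\theta},\qquad L(m_j)\ge\theta L(n/j).
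\]
In the definition of $\Phi(p,y)$, bound the minimum by $\norm{p}_2^2/n$ when $i\le m_j$ and by $p_i^2y_j^2$ when $i>m_j$. By \eqref{eq:W},
\[
 \beta\,\Phi(p,y)^2\le\frac2n\sum_jm_j+\sum_jy_j^2L(m_j)^{-\beta}\le\frac4{1-\theta}+\frac{D^\beta}\theta .
\]
For $\theta=D^{\beta/2}/(D^{\beta/2}+2)$ the right-hand side equals $(D^{\beta/2}+2)^2$. Proposition~\ref{prop:key} now gives
\[
 \sqrt{\beta n}\,A(p,y)\le\gamma(D^{\beta/2}+2)+5\sqrt2\le\gamma D^{\beta/2}+9 .
\]
Together with \eqref{eq:GG}, \eqref{eq:P1} and \eqref{eq:pnorm}, this yields
\begin{equation}\label{eq:upper}
 \lambda(X)\le\frac n{\norm{p}}\sup_{y\in W}A(p,y)\le\frac D{D_0}\big(\gamma+9D^{-\beta/2}\big)\sqrt{\frac n{\beta D}} .
\end{equation}

\subsection*{A lower estimate for the permutation averages}
Let $q_j=j^{-1/2}L(n/j)^{-1/t}$ for $1\le j\le n$. Then $q_j\le j^{-1/2}$, and \eqref{eq:dual} with $b_j=(jL(n/j))^{-1/t}$ gives $\norm{q}_*\le D^{1/t}$ by \eqref{eq:D}. We have $q_j^2=f(j)$, where
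\[
 f(r)=r^{-1}L(n/r)^{\beta-1}=r^{-\beta}\big(rL(n/r)\big)^{\beta-1}
\]
is non-increasing and at most $1$ on $[1,n]$. So, for $1\le i\le n$,
\[
 \beta\sum_{n/i\le j\le n}q_j^2\ge\beta\Big(\int_{n/i}^nf(r)\,dr-1\Big)=L(i)^\beta-1-\beta\ge L(i)^\beta-2 .
\]

Let $x$ be nonnegative and non-increasing, so that $x_i^2\le\norm{x}_2^2/i$. If $j\ge n/i$, then $x_i^2q_j^2\le\norm{x}_2^2/n$ and the cap in $\Phi(x,q)$ is inactive. Keeping only these terms, we find
\[
 \beta\,\Phi(x,q)^2\ge N(x)^2-2\norm{x}_2^2 .
\]
Thus $N(x)\le\sqrt\beta\,\Phi(x,q)+\sqrt2\,\norm{x}_2$. As $5/\gamma+\sqrt2<8$, Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:star}
 N(x)\le\frac{\sqrt{\beta n}}\gamma A(x,q)+8\norm{x}_2 .
\end{equation}
By $G$-invariance this holds for all $x\in X$. From \eqref{eq:N} and \eqref{eq:Kh} we then obtain
\[
 \norm{x}\le D^{\beta/2}\Big(\frac{\sqrt{\beta n}}\gamma A(x,q)+14A(x,\one)\Big).
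\]
Since $\norm{q}_*\le D^{1/t}$, $\norm{\one}_*\le\sqrt n$ and $\beta/2+1/t=1/2$, \eqref{eq:P2} yields
\begin{equation}\label{eq:lower}
 \frac{\sqrt n}{\lambda(X)}=\frac{\pi_1(X)}{\sqrt n}\le\frac{\sqrt{\beta D}}\gamma+14D^{\beta/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
As $n\to\infty$ we have $D_0\sim D\sim\log\log n$. So \eqref{eq:upper} gives the upper limit for every $1\le s<2$. If $s>1$, then $D^{\beta/2}=o(\sqrt D)$, and \eqref{eq:lower} gives the lower limit.

For $s=1$ we flatten the first coordinates, so that the last term of \eqref{eq:star} can be absorbed. Given $0<\varepsilon<1$, choose an integer $k$ with $8\sqrt{2/L(k)}\le\varepsilon$, and let $n\ge2k$. For nonnegative non-increasing $x$, put $z_i=\min\{x_i,x_{2k}\}$. The first $2k$ coordinates of $z$ are equal, so
\[
 \norm{z}_2^2\le2\sum_{i>k}z_i^2\le\frac{2N(z)^2}{L(k)} .
\]
Applying \eqref{eq:star} to $z$ and using $A(z,q)\le A(x,q)$, we get $(1-\varepsilon)N(z)\le\sqrt n\,A(x,q)/\gamma$. Moreover $\norm{x-z}\le\sum_{i\le2k}x_i\le\sqrt{2k}\,\norm{x}_2$. By \eqref{eq:N} and \eqref{eq:Kh},
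\[
 \norm{x}\le\norm{z}+\norm{x-z}\le\frac{\sqrt{nD}}{(1-\varepsilon)\gamma}A(x,q)+\sqrt{6k}\,A(x,\one),
\]
and the outer inequality extends to all $x$ by $G$-invariance. Here $\norm{q}_*\le1$, so \eqref{eq:GG} and \eqref{eq:P2} give
\[
 \frac{\sqrt n}{\lambda(X)}\le\frac{\sqrt D}{(1-\varepsilon)\gamma}+\sqrt{6k}.
\]
Divide by $\sqrt D$, let $n\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Uniform estimates}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s=2$, then \eqref{eq:Kh} and \eqref{eq:P2} give $\pi_1(X)\le\sqrt{3n}$, so $\sqrt{n/3}\le\lambda(X)\le\sqrt n$ by \eqref{eq:GG} and \eqref{eq:KSN}.

Let $s<2$ and write $h=h(n)$, so that $D-1\le h\le D$. Both $\beta D$ and $D^\beta$ are at most $1+\beta(D-1)\le1+\beta h$. Hence \eqref{eq:lower} gives
\[
 \frac{\sqrt n}{\lambda(X)}\le\Big(\frac1\gamma+14\Big)\sqrt{1+\beta h}\le16\sqrt{1+\beta h}.
\]
By \eqref{eq:D}, $D/D_0\le2$, so \eqref{eq:upper} gives $\beta h\,\lambda(X)^2\le4(\gamma+9)^2n\le399n$. Adding $\lambda(X)^2\le n$ from \eqref{eq:KSN}, we conclude that $(1+\beta h)\lambda(X)^2\le400n$.
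\end{proof}

\end{document}
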